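\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\newtheorem{result}{Result}
\title{Second law of thermodynamics and $\omega=-1$ crossings along complete
histories of interacting holographic dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which interactions between dark matter and holographic dark energy let
the universe cross $\omega=-1$ while the entropy of the cutoff grows. Earlier
conditions refer to the transition time. We require also that the densities be
positive at all times. Under mild assumptions we find a necessary and
sufficient condition on a general interaction: a crossing can follow a matter
era, for some cutoff, exactly when the matter density at which the interaction
balances dilution fails to be a nondecreasing function of the dark energy
density. Every scale-free interaction is excluded, whatever the cutoff and the
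curvature. With a linear interaction a phantom phase always leads to a big rip,
and the known solutions with two crossings have negative matter density in
their past. We then give an interaction which, with the event horizon as
cutoff, produces a matter era, exactly two crossings and an accelerated scaling
future. This happens if and only if its strength and steepness exceed two
thresholds.
\end{abstract}

\section{Introduction}
The expansion of the universe is accelerating \cite{acc}, and current data hint
that the dark energy responsible for this evolves with time \cite{desi}. If the
equation of state (EOS) parameter $\omega$ of the universe falls below $-1$,
the universe is in a phantom phase, which may end in a big rip \cite{rip}. In
the holographic model the dark energy density is fixed by an infrared cutoff
$L$ \cite{cohen,Li}. The cutoff may be the future event horizon, the particle
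horizon or a function of both \cite{NO}, and the area entropy may be replaced by
a more general one \cite{entropy}. An interaction with dark matter can drive the
EOS parameter of dark energy, $\omega_D$, across $-1$ \cite{WGA}; see
\cite{KLM} for the distinction between this parameter and the effective one.
Double crossings of $\omega_D=-1$ were found numerically in \cite{AT}.

Sadjadi and Honardoost \cite{SH} studied the stronger requirement that $\omega$
itself cross $-1$ while the entropy of the cutoff increases. For a linear
interaction and a linear combination of the two horizons, they found the
parameters for which the universe enters the phantom phase and leaves it again.
Sadjadi \cite{S07} showed that this cannot happen with the event horizon and the
linear interaction, and gave a further example with the particle horizon.
Necessary conditions at the transition time were then derived for a closed
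universe \cite{SV} and for a general interaction \cite{S09}. The latter are the
most general conditions known to us. They do not decide whether the solution
through the transition point has an acceptable past and future. Negative
densities are a known danger of interacting models, and have been classified for
constant $\omega_D$ \cite{WAD}. Crossing has also been examined with the
generalized second law on the apparent horizon of modified Friedmann equations
\cite{CCSS}, which is a different setting from ours.

Here we treat the problem of \cite{SH} for whole cosmic histories. Section two
fixes the model and the assumptions. In section three we derive a necessary and
sufficient condition on a general interaction (Result 1). We then exclude a
crossing after a matter era for all scale-free interactions (Result 2), and
settle the linear interaction, including the model of \cite{SH} (Results 3 and
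4). In section four we show that the scenario proposed in \cite{SH} is realized,
with the event horizon as cutoff, by an interaction containing a density scale
(Result 5).

Units are such that $\hbar$, $G$, $k_B$ and the speed of light equal one.

\section{Preliminaries}
Consider an expanding Friedmann--Robertson--Walker universe with scale factor
$a$, Hubble parameter $H>0$ and spatial curvature $\kappa$. A prime denotes
$d/dN$, where $N=\ln a$. The Friedmann and continuity equations are
\begin{equation}\label{fr}
H^2+\frac{\kappa}{a^2}=\frac{8\pi}{3}\rho,\qquad
\rho'=-3(1+\omega)\rho,\qquad \rho=\rho_m+\rho_D+\rho_o .
\end{equation}
Here $\rho_m$ and $\rho_D$ are the densities of dark matter and dark energy.
The term $\rho_o\geq0$ stands for other components, such as baryons and
radiation, with $\rho_o'\leq0$. The \emph{flat two-fluid} universe has
$\kappa=\rho_o=0$. The phantom phase is $\omega<-1$, that is $\rho'>0$, and a
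crossing is a change of sign of $1+\omega$.

We abbreviate $x=\rho_D$, $y=\rho_m$ and $r=y/x$. Dark matter receives energy
from dark energy at the rate $Q=Hg(x,y)$, so that
\begin{equation}\label{phi}
y'=\Phi(x,y):=g(x,y)-3y .
\end{equation}
The function $g$ is locally Lipschitz for $x,y>0$. In the flat two-fluid
universe any interaction $Q(\rho_m,\rho_D,H)$ can be written in this form. The
continuity equation of dark energy only determines $\omega_D$, which we shall
not need.

The standard holographic density and entropy are
\begin{equation}\label{hol}
\rho_D=\frac{3c^2}{8\pi L^2},\qquad S=\pi L^2,\qquad c>0 .
\end{equation}
As in \cite{SH}, the second law means $S'\geq0$. It implies
\begin{equation}\label{sl}
\sigma:=-\frac{\rho_D'}{\rho_D}\geq0 .
\end{equation}
The same inequality follows whenever $S$ increases strictly with $L$ and
$\rho_D$ is nonincreasing in $L$. This includes the Barrow models and the
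Tsallis models with exponent at most two \cite{entropy}. When we say that a
statement holds for any cutoff and entropy, we mean that it uses only
(\ref{sl}). From (\ref{fr}) and (\ref{sl}),
\begin{equation}\label{ph}
\rho'\leq y'-\sigma x\leq y' .
\end{equation}
So a phantom phase requires the matter density to grow.

We call a continuously differentiable solution a \emph{complete history} if it
is defined for all real $N$, has $\rho_m>0$ and $\rho_D>0$, and if the horizons
that enter $L$ equal their defining integrals,
\begin{equation}\label{hor}
R_{FH}=a\int_N^{\infty}\frac{dN}{aH},\qquad
R_{PH}=a\int_{-\infty}^{N}\frac{dN}{aH}.
\end{equation}
A complete history may begin or end at a finite cosmic time. It has a
\emph{matter era} if $r\to\infty$ as $N\to-\infty$. By (\ref{sl}), $y\to\infty$
in that limit as well.

The cutoff of \cite{SH}, in the flat two-fluid universe with (\ref{hol}), is
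\begin{equation}\label{cut}
L=\beta R_{FH}+\alpha R_{PH},\qquad \alpha,\beta\geq0,\quad\alpha+\beta>0 .
\end{equation}
Put $k=(\beta-\alpha)/c$ and $u=\Omega_D^{1/2}=(1+r)^{-1/2}=c/(HL)$.
Differentiating (\ref{cut}) gives
\begin{equation}\label{Lp}
\frac{L'}{L}=1-ku,\qquad \sigma=2(1-ku).
\end{equation}
Conversely, let $L$ solve (\ref{Lp}) with $H=c/(uL)$. Then
$(L/a)'=(\alpha-\beta)/(aH)$ and $(\ln(L/a))'=-ku$. If only one horizon is
present, (\ref{cut}) holds exactly when $L/a$ vanishes at the corresponding end
of the history. This means
\begin{equation}\label{bc}
\int^{\infty}u\,dN=\infty\quad(\alpha=0),\qquad
\int_{-\infty}u\,dN=\infty\quad(\beta=0).
\end{equation}

\section{Crossing $\omega=-1$ with a general interaction}
We first consider interactions with the following three properties.
\begin{itemize}
\item[(a)] The interaction does not spoil matter domination: there are
$\nu<1$, $\delta>0$ and $Y>0$ such that $|g|\leq\nu y$ whenever
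$y\geq\max\{Y,x/\delta\}$.
\end{itemize}
Define the \emph{balance density} $b(x)$ as the largest $y>0$ with
$\Phi(x,y)=0$, and put $b(x)=0$ if there is none. By (a),
\begin{equation}\label{b}
b(x)\leq\max\{Y,x/\delta\},\qquad \Phi(x,y)<0\quad\mbox{for }y>b(x).
\end{equation}
\begin{itemize}
\item[(b)] The interaction does not exhaust the matter: $g/y$ is bounded below
as $y\to0$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\item[(c)] If $b(x)>0$, then $\Phi(x,y)>0$ for $y$ slightly below $b(x)$. This
holds, for instance, if the zero is simple.
\end{itemize}
Properties (b) and (c) are needed only to construct crossings.

Suppose that $b$ is nondecreasing; it need not be continuous. We show that if
$y\geq b(x)$ at some time, then this remains true. By (\ref{sl}), the function
$B(N)=b(x(N))$ is nonincreasing. Assume that $y(N_1)<B(N_1)$ at a later time,
and let $N_0$ be the supremum of the times before $N_1$ at which $y\geq B$. The
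continuity of $y$ and the monotonicity of $B$ give $N_0<N_1$ and
\begin{equation}
0<y(N)<B(N)\leq y(N_0),\qquad N_0<N\leq N_1 .
\end{equation}
On this interval $\Phi(x,B)=0$, and the points $(x,y)$ and $(x,B)$ lie in a
compact rectangle on which $\Phi$ has a Lipschitz constant $\Lambda$. Hence
$z=y(N_0)-y$ obeys
\begin{equation}
z'=\Phi(x,B)-\Phi(x,y)\leq\Lambda(B-y)\leq\Lambda z,\qquad z(N_0)=0 .
\end{equation}
This gives $z\leq0$, a contradiction. In a matter era $y>b(x)$ at all
sufficiently early times, by (\ref{b}). So $y\geq b(x)$ and $y'\leq0$ always,
and (\ref{ph}) excludes a phantom phase.

Now suppose that $b(x_1)>b(x_2)$ for some $x_1<x_2$. We construct a flat
two-fluid history by prescribing $x(N)$. By (c) we can choose $y_*>b(x_2)$ with
$\Phi(x_1,y_*)>0$. For $N\leq0$ take $x=x_2$ and solve (\ref{phi}) with
$y(0)=y_*$. Since $\Phi(x_2,y)<0$ for $y\geq y_*$, there is $N_0<0$ with
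$y(N_0)>\max\{Y,2x_2/\delta\}$. At this time $\rho'<0$.

For $N>0$ let $x$ be smooth and nonincreasing, equal to $x_1$ on $[\tau,2\tau]$
and to $x_1/2$ for $N\geq3\tau$. Let $C$ bound $|\Phi|$ on
$[x_1/2,x_2]\times[y_*/2,2y_*]$. For small $\tau$ we have
$|y-y_*|\leq3C\tau$ on $[0,3\tau]$, and therefore $\rho'=\Phi(x_1,y)>0$ at
$N=3\tau/2$. At some point of $(2\tau,3\tau)$ we have $x'=-x_1/(2\tau)<-C$, and
there $\rho'<0$.

Next multiply $x(N)$ by $1+\eta/(1+e^N)$, keeping the value of $y(N_0)$. For
small $\eta\in(0,1)$ the three strict inequalities for $\rho'$ persist, by
continuous dependence, and now $x'<0$ everywhere. For $N<N_0$ the solution stays
in the region of (a), so
\begin{equation}
-(3+\nu)y\leq y'\leq-(3-\nu)y .
\end{equation}
It therefore extends to $N\to-\infty$ and has a matter era. Also
$1/(aH)=O(a^{(1-\nu)/2})$, so $R_{PH}$ is finite. For $N>N_0$, (a) gives
$y\leq y(N_0)$, and (b) prevents $y$ from vanishing at finite $N$. The solution
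thus extends to $N\to\infty$ with $H$ bounded.

Finally, $R_{PH}'=R_{PH}+1/H>0$, and the cutoff defined by (\ref{hol}) has
$L'>0$. So $L$ is an increasing function of $R_{PH}$, which is a cutoff of the
kind introduced in \cite{NO}. We have proved the following.

\begin{result}
Let the interaction satisfy (a)--(c). A complete history that has a matter era,
obeys the second law and enters the phantom phase exists for some cutoff if and
only if the balance density $b$ fails to be nondecreasing. More precisely:

(i) If $b$ is nondecreasing, every complete history with a matter era that obeys
the second law has $\omega\geq-1$ at all times. This holds for any cutoff,
entropy, curvature and $\rho_o$.

(ii) Otherwise there is a flat two-fluid complete history with (\ref{hol}) and
$L=F(R_{PH})$, for some increasing $F$, which has a matter era and $S'>0$, enters
and leaves the phantom phase, and has no big rip.
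\end{result}

The criterion involves no differential equation. For example, if $g$ is
nondecreasing in $\rho_D$ and $b(x_1)>0$, then $\Phi(x_2,b(x_1))\geq0$ for
$x_2>x_1$. So $b$ is nondecreasing and no crossing occurs. In the flat two-fluid
universe this rules out $Q=\Gamma\rho_D$ with constant $\Gamma>0$. In contrast,
$Q=\Gamma\rho_m$ has $b(x)=\max\{0,\Gamma^2/(24\pi)-x\}$ and allows a crossing.

Many interactions in use are \emph{scale-free}, meaning that $g$ is homogeneous
of degree one. Examples are the linear interaction and
$g\propto\rho_m^{p}\rho_D^{q}\rho^{1-p-q}$ with $\rho=\rho_m+\rho_D$. For these
we can drop (a)--(c). Writing $\Phi=x\,\varphi(r)$, we have
\begin{equation}\label{r}
r'=\varphi(r)+\sigma r .
\end{equation}
Let $\omega<-1$ at $N_1$, and put $r_1=r(N_1)$. By (\ref{ph}),
$\varphi(r_1)>0$. Then (\ref{sl}) and (\ref{r}) give $r'>0$ at \emph{every} time
at which $r=r_1$. Hence the level $r_1$ is reached only once.

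\begin{result}
Let the interaction be scale-free and let the second law hold, with any cutoff,
entropy, curvature and $\rho_o$. If $\omega<-1$ at some time, then
$\rho_m/\rho_D$ is smaller at all earlier times and larger at all later times.
In particular, no phantom phase can follow a matter era.
\end{result}

The local statement, that $r$ increases during a phantom phase, was obtained in
\cite{SV} for the linear interaction.

We turn to the linear interaction $Q=H(\lambda_m\rho_m+\lambda_D\rho_D)$,
without assuming a matter era. With $\mu=\lambda_m-3$ and $v=y'$,
\begin{equation}\label{v}
v=\mu y+\lambda_Dx,\qquad \left(e^{-\mu N}v\right)'=\lambda_De^{-\mu N}x' .
\end{equation}
Let $\omega<-1$ at $N_1$, and mark values at this time by the index $1$. By
(\ref{ph}), $v_1>\sigma_1x_1\geq0$.

If $\mu\leq0$, then $v_1>0$ forces $\lambda_D>0$. So $e^{-\mu N}v$ is
nonincreasing, and $v\geq v_1$ for $N\leq N_1$. Going backwards, $y$ reaches zero
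after a finite number $\Delta N\leq y_1/v_1$ of e-folds. If $\sigma_1>0$ the
argument applies also at $\omega=-1$, and gives
\begin{equation}\label{life}
\Delta N\leq\frac{r_1}{\sigma_1}.
\end{equation}

If $\mu>0$ and $\lambda_D\geq0$, then $y'\geq\mu y$. If $\mu>0$ and
$\lambda_D<0$, then (\ref{v}) gives $v\geq v_1e^{\mu(N-N_1)}$ for $N\geq N_1$. In
both cases $y$ grows at least as $a^{\mu}$. By (\ref{fr}), $H$ grows at least as
$a^{\mu/2}$, and the remaining time $\int^\infty dN/H$ is finite.

\begin{result}
Let the interaction be linear, with any cutoff, entropy, curvature and $\rho_o$.
If a complete history obeys the second law and has $\omega<-1$ at some time, then
$\lambda_m>3$ and the history ends in a big rip.
\end{result}

The conditions found in \cite{SH} for two transitions are such that
$\alpha>\beta$ and $\lambda_m<3$. They correctly describe a segment of a
solution, but this segment is never part of a complete history. Indeed
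$\sigma>2$ by (\ref{Lp}), so $\rho_m$ changes sign less than $r_1/2$ e-folds
before the first transition. The example of \cite{SH} has $k=-1$, and $u>0.86$
at the first transition. Then $r_1<0.36$ and $\sigma_1>3.7$, and (\ref{life})
gives $\Delta N<0.1$. The example with $\lambda_m=2.98$ in \cite{S07} is also
excluded by Result 3.

We can now find all the phantom histories of the model (\ref{cut}). There are
three cases.

Let $\alpha\beta>0$. Both integrals in (\ref{hor}) must converge, so
$I=\int_{-\infty}^{\infty}dN/(aH)$ is finite and $L/a\geq I\min\{\alpha,\beta\}$.
Then $u=c/(HL)$ is at most a constant times $1/(aH)$, and is integrable over the
real line. But (\ref{Lp}) makes (\ref{r}) an autonomous scalar equation, so $u$
is monotonic. A positive monotonic function is not integrable over the real
line. Hence there is no complete history at all. This argument applies to every
scale-free interaction.

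Let $\alpha=0$. By Result 3, a phantom history obeying the second law ends at a
finite time $t_s$. Then $R_{FH}\leq t_s-t\to0$, which contradicts the second law.
This agrees with \cite{S07}.

Let $\beta=0$, so that $k<0$ and $S'>0$ automatically. By Result 3 we may assume
$\lambda_m>3$. We have
\begin{equation}\label{part}
r'=\lambda_D+(\lambda_m-1+2|k|u)\,r,\qquad
\frac{\rho'}{\rho_D}=(\lambda_m-3)r+\lambda_D-2-2|k|u .
\end{equation}
Both right-hand sides increase strictly and without bound with $r$, because $ur$
increases and $u$ decreases. If $\lambda_D>0$, then $r'>\lambda_D$ and $r$
vanishes at a finite $N$ in the past. If $\lambda_D\leq0$, there is a unique
equilibrium $r_*\geq0$, at which $\rho'/\rho_D=-\sigma(1+r_*)<0$. Solutions with
$r<r_*$ reach $r=0$ at a finite $N$ in the future. Solutions with $r>r_*$ exist
for all $N$ and run from $r_*$ to infinity. They satisfy (\ref{bc}), and $\rho'$
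changes sign on them exactly once.

\begin{result}
In the model of \cite{SH}, a complete history that obeys the second law and
enters the phantom phase exists if and only if
\begin{equation}\label{class}
\beta=0,\qquad\lambda_m>3,\qquad\lambda_D\leq0 .
\end{equation}
Every such history crosses $\omega=-1$ exactly once and ends in a big rip.
\end{result}

\section{Two transitions after a matter era}
By Result 2, a phantom phase after a matter era needs an interaction with a
scale. In Result 1(ii) the cutoff was adapted to the interaction. We now fix the
standard choice $L=R_{FH}$ with (\ref{hol}), in the flat two-fluid universe. It
was remarked in \cite{S07} that this horizon might grow during a phantom phase
that later ends, although the linear interaction cannot achieve this. We take
\begin{equation}\label{Q}
Q=\frac{\lambda H\rho_D}{1+(\rho_D/\rho_*)^n},\qquad \lambda,\,n,\,\rho_*>0 .
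\end{equation}
This is the usual coupling $\lambda H\rho_D$, switched on when $\rho_D$ falls
below $\rho_*$. A coupling that is negligible at high redshift was used with the
Hubble cutoff, for a different purpose, in \cite{ZP}. The balance density of
(\ref{Q}) is $b(x)=\frac{\lambda}{3}x/(1+(x/\rho_*)^n)$, so Result 1 already
requires $n>1$.

Put $\ell=Q/(H\rho_D)\in(0,\lambda)$, and define
\begin{equation}\label{KT}
\sigma(r)=2\left(1-\frac uc\right),\quad K(r)=r\left(1+\frac{2u}{c}\right),\quad
T(r)=3r+\sigma(r),
\end{equation}
where $u=(1+r)^{-1/2}$. All three functions increase strictly with $r$, and
$T=K+(1+r)\sigma$. Equations (\ref{fr}), (\ref{phi}) and (\ref{Lp}) become
\begin{equation}\label{sys}
r'=\ell-K(r),\qquad
\ell'=n\,\sigma(r)\,\ell\left(1-\frac{\ell}{\lambda}\right),
\end{equation}
\begin{equation}\label{om}
3(1+\omega)=u^2\,\big(T(r)-\ell\big).
\end{equation}
The second law says that $r\geq r_c:=\max\{0,c^{-2}-1\}$. In a phantom phase
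$\lambda>\ell>T(r)\geq T(r_c)$. So it is necessary that
\begin{equation}\label{lc}
\lambda>\lambda_c:=T(r_c)=
\begin{cases}2(1-c^{-1}),&c\geq1,\\ 3(c^{-2}-1),&c\leq1.\end{cases}
\end{equation}
We assume (\ref{lc}) from now on, and define $r_+$ by $K(r_+)=\lambda$. Since
$K(r_c)\leq T(r_c)$, we have $r_+>r_c$.

We first find the relevant histories. For $r_0\in(r_c,r_+)$, let $\gamma(r_0)$
be the solution of (\ref{sys}) with $r=r_0$ and $\ell=K(r_0)$ at $N=0$. The
function $W=r'$ obeys
\begin{equation}
W'=\ell'-\frac{dK}{dr}\,W,\qquad W(0)=0 .
\end{equation}
As long as $\sigma>0$ we have $\ell'>0$, so $W$ has the sign of $N$ and
$r\geq r_0$. Hence $\sigma\geq\sigma(r_0)>0$ along the whole solution, and
$S'>0$. Since $|r'|\leq\lambda+(1+2/c)r$, the solution exists for all $N$. By
(\ref{sys}), $\ell$ increases from $0$ to $\lambda$.

As $N\to-\infty$, $r$ increases monotonically. A finite limit would give
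$r'\to-K(r)<0$, which is impossible. So $r\to\infty$, and (\ref{om}) gives
$\omega\to0$. For $N>0$, $r$ increases with $K(r)<\ell<\lambda$. Its limit must
satisfy $K(r)=\lambda$, so $r\to r_+$. With $u_+=u(r_+)$, which lies in $(0,c)$,
we get
\begin{equation}\label{late}
\omega\to-\frac13-\frac{2u_+}{3c}\in\left(-1,-\frac13\right).
\end{equation}
Condition (\ref{bc}) holds because $u_+>0$. Thus $\gamma(r_0)$ is a complete
history with a matter era, and it has no big rip.

Conversely, take a complete history that has a matter era, obeys the second law
and is phantom at some time. At that time $\ell>T\geq K$, so $r'>0$, whereas
$r'<0$ at some earlier time. In between there is a point with $\ell=K(r)$. There
$\sigma\neq0$, since otherwise the point would be an equilibrium of (\ref{sys}).
So the history is one of the $\gamma(r_0)$, up to a shift of $N$, and its phantom
phase lies in $N>0$.

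Next we count the crossings. Let $P=\ell-T(r)$, which is positive exactly in the
phantom phase. On $\gamma(r_0)$ it is negative at early and at late times. We
have $dT/dr=3+u^3/c$, and so $(1+r)\,dT/dr=T+1+3u/c$. At a zero of $P$ we also
have $r'=(1+r)\sigma$. Therefore, at such a zero,
\begin{equation}\label{D}
P'=\sigma D(\ell),\qquad
D(\ell)=(n-1)\ell-\frac{n\ell^2}{\lambda}-1-\frac{3U(\ell)}{c}.
\end{equation}
Here $U>0$ is the inverse of the function $u\mapsto T=3u^{-2}-1-2u/c$. That
function is decreasing and convex, so $U$ is convex and $D$ is strictly concave.

If $P$ were successively positive, negative and positive, it would have three
consecutive transitions, at zeros with $P'\geq0$, $P'\leq0$ and $P'\geq0$. They
would occur at values $\ell_1<\ell_2<\ell_3$ with $D(\ell_1)\geq0$,
$D(\ell_2)\leq0$ and $D(\ell_3)\geq0$. This contradicts strict concavity. So if
$\gamma(r_0)$ enters the phantom phase, it crosses $\omega=-1$ exactly twice.

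At the first crossing $D\geq0$, so $(n-1)\ell-n\ell^2/\lambda>1$. Maximizing over
$\ell$ gives $n>1$ and $\lambda(n-1)^2>4n$, that is
\begin{equation}\label{low}
n>\frac{\left(1+\sqrt{1+\lambda}\right)^2}{\lambda}.
\end{equation}

It remains to decide when the phantom phase is reached. For $N\geq0$ use $\ell$
as the independent variable:
\begin{equation}\label{rl}
\frac{dr}{d\ell}=\frac{\lambda\,(\ell-K(r))}{n\,\sigma(r)\,\ell\,(\lambda-\ell)},
\qquad r=r_0\ \mbox{ at }\ \ell=K(r_0).
\end{equation}
The right-hand side is nonnegative along the solution. So the solution for a
given $n$ is a supersolution for any larger $n$, and by comparison $r(\ell)$ is
nonincreasing in $n$. The phantom condition is that $T(r(\ell))<\ell$ for some
$\ell$. It persists when $n$ is increased, and it is open in $n$ and in $r_0$.
Hence the values of $n$ for which some $\gamma(r_0)$ becomes phantom form an open
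half-line $n>n_c(\lambda,c)$, provided that there is at least one such value.

To find one, use (\ref{lc}) to choose $r_c<r_0<r_1$ with $T(r_1)<\lambda$. Write
$K_0=K(r_0)$, $\sigma_0=\sigma(r_0)$ and $T_1=T(r_1)$, so that
$K_0<T_1<\lambda$. Along $\gamma(r_0)$,
\begin{equation}
\ell-K(r)\leq\ell-K_0\leq(\lambda-K_0)\frac{\ell}{\lambda},\qquad\mbox{hence}\qquad
\frac{dr}{d\ell}\leq\frac{\lambda-K_0}{n\sigma_0(\lambda-\ell)} .
\end{equation}
Integrating from $K_0$ to $T_1$ shows that $r<r_1$ at $\ell=T_1$ whenever
\begin{equation}\label{up}
n>\frac{\lambda-K_0}{\sigma_0\,(r_1-r_0)}\,
\ln\frac{\lambda-K_0}{\lambda-T_1}.
\end{equation}
At that point $T(r)<T_1=\ell$, so $\omega<-1$. The flow is transverse to the
curve $\ell=K(r)$, because $W'=\ell'>0$ there. The phantom solutions, which
correspond to an open set of values of $r_0$, therefore fill an open region of
the $(r,\ell)$ plane.

\begin{result}
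Take the flat two-fluid universe with (\ref{hol}), $L=R_{FH}$ and the
interaction (\ref{Q}). A complete history that has a matter era, obeys the second
law and enters the phantom phase exists if and only if
\begin{equation}\label{iff}
\lambda>\lambda_c\qquad\mbox{and}\qquad n>n_c(\lambda,c).
\end{equation}
The threshold $\lambda_c$ is given by (\ref{lc}). The threshold $n_c$ is finite
and lies between the right-hand sides of (\ref{low}) and (\ref{up}). These
histories fill an open set of initial data. Each starts with $\omega\to0$, has
$S'>0$ at all times, crosses $\omega=-1$ exactly twice, and tends to the
accelerated scaling solution (\ref{late}).
\end{result}

The coupling also controls the ratio of the dark densities. At either transition
$3r<T(r)=\ell<\lambda$, so $\Omega_D>3/(3+\lambda)$. At late times
$\lambda/(1+2/c)<r_+<\lambda$. For $\lambda$ and $c$ of order one, the two
densities therefore remain comparable in the far future.

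As an illustration take $c=1$, $\lambda=5$, $r_0=11/25$ and $r_1=7/9$. Then
$\sigma_0=1/3$, $K_0=88/75$ and $T_1=17/6$, and the right-hand side of (\ref{up})
is $\frac{2583}{76}\ln\frac{574}{325}\approx19.3$. So $n=20$ suffices. In this
history $\Omega_D$ rises from zero to $25/36\approx0.69$, and the phantom phase
begins while $\Omega_D>9/16$. After the second transition $r\to r_+\approx2.4$
and $\omega$ tends to about $-0.7$. The area of the event horizon grows
throughout.

\section{Summary}
We studied crossings of $\omega=-1$ in interacting holographic dark energy,
requiring the second law and positive densities over the whole history. For a
general interaction, a crossing after a matter era is possible for some cutoff
exactly when the balance density, see (\ref{b}), fails to be nondecreasing in
$\rho_D$. No scale-free interaction allows it, see (\ref{r}). With a linear
interaction every phantom history ends in a big rip. In the model of \cite{SH}
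such histories exist only for the parameters (\ref{class}), and the solutions
with two transitions have negative matter density in their past, see
(\ref{life}). The interaction (\ref{Q}) does give a matter era, two transitions
and a nonsingular future with a growing event horizon, exactly under the
conditions (\ref{iff}).

These results concern the homogeneous background, the EOS parameter of the whole
universe and the entropy of the cutoff. They do not exclude a crossing by
$\omega_D$ alone, and we have not considered perturbations or fits to data.

\end{document}
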